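\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{The double bracket flow need not be Morse--Smale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Brockett's double bracket flow, and the Euclidean gradient flow of a height function on the
manifold of real full flags, fail to be Morse--Smale for open sets of spectra in all large dimensions.
For equally spaced spectra, and for many others, there are heteroclinic orbits along which the Morse index
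grows by a fixed fraction of the dimension. More generally, among the flows $X'=[g(\mathrm{ad}\,N)X,X]$
the Toda flow is the only one which is always Morse--Smale.
\end{abstract}
\maketitle

\section{Introduction}

The double bracket equation
\begin{equation}\label{eq:Brockett}
X'=[X,[X,N]]
\end{equation}
was proposed by Brockett \cite{B}, and by Chu and Driessel \cite{CD}, as a continuous process which
diagonalizes matrices and sorts lists (see also \cite{HM}). The unknown is a real symmetric $n\times n$ matrix,
and $N=\diag(\nu_1,\dots,\nu_n)$ is \emph{regular}, by which we mean diagonal with distinct entries.
The flow preserves the set $\cO_\Lambda$ of symmetric matrices conjugate to a diagonal matrix $\Lambda$.
For regular $\Lambda$ this is the manifold of real full flags. The equilibria are the diagonal matrices
$D=\diag(d_1,\dots,d_n)$ in $\cO_\Lambda$. They are hyperbolic, and the dimension of the unstable manifold
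of $D$, its index, is the number of inversions of the list:
\[\inv D=\#\{\{i,j\}\,|\,(\nu_i-\nu_j)(d_i-d_j)<0\}.\]
The basic global question is whether the flow is Morse--Smale, that is, whether stable and unstable
manifolds meet transversally. If so, every heteroclinic orbit would lower the number of inversions,
as one expects of a sorting process.

Equation (\ref{eq:Brockett}) belongs to a family of scaled Toda-like flows \cite{C} with the same
equilibria and indices. Take a continuous function $g:(0,\infty)\to(0,\infty)$, extend it to an odd function
on $\R$, and set
\begin{equation}\label{eq:flow}
X'=[\Omega(X),X],\qquad \Omega(X)_{ij}=g(\nu_i-\nu_j)X_{ij}.
\end{equation}
The choice $g(u)=u$ gives (\ref{eq:Brockett}), and $g=1$ gives the Toda flow.

Geometrically, the choice of $g$ is the choice of an invariant metric. Upon writing $X=k\Lambda k^T$,
equation (\ref{eq:flow}) lifts to
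\begin{equation}\label{eq:lift}
k'=\Omega(k\Lambda k^T)k,\qquad k\in\OO(n).
\end{equation}
This is the gradient flow of $\tr(Nk\Lambda k^T)$ for the metric in which the vector $\Xi k$ has square norm
$\sum_{i\neq j}\Xi_{ij}^2(\nu_i-\nu_j)/g(\nu_i-\nu_j)$. Under the finite covering $k\mapsto k^TNk$ it
descends to the gradient flow of the height function $\tr(\Lambda\,\cdot)$ on $\cO_N$. For $g(u)=u$, $1$
and $1/u$ one obtains the three classical metrics on $\cO_N$: the normal metric, the restriction of the
K\"ahler metric, and the metric induced by the Euclidean embedding (cf.\ \cite{BK}).

For the second metric the flow is Morse--Smale. To our knowledge the question has remained undecided for
the other two, although we have not seen it recorded as a formal conjecture. Our main result answers it in
the negative for both, and for every non-constant $g$.

\begin{theorem}\label{thm:main}
Let $g:(0,\infty)\to(0,\infty)$ be continuous and not constant. There exists $n_0$ such that for every
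$n\geq n_0$ there is a non-empty open set of pairs $(N,\Lambda)$ of regular $n\times n$ matrices for which
the flow (\ref{eq:flow}) on $\cO_\Lambda$ has the following properties.
\begin{enumerate}[(i)]
\item Some trajectory runs from an equilibrium $D^-$ to an equilibrium $D^+$ with $\inv D^+>\inv D^-$.
\item The flow is neither Morse--Smale nor structurally stable.
\item Its unstable manifolds are not the cells of a CW decomposition.
\end{enumerate}
Consequently, (\ref{eq:flow}) is Morse--Smale for all $n$ and all regular $N,\Lambda$ if and only if it is
the Toda flow, up to a constant factor.
\end{theorem}

The earlier results which we know of concern cases that can be integrated by matrix factorizations.
For the K\"ahler metric the flow on $\cO_N$ is the action of a one-parameter group, and its stable and
unstable manifolds are Bruhat cells \cite{DKV,EM}. That the Toda flow on $\cO_\Lambda$ is Morse--Smale for
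every regular $\Lambda$ is due to Shub and Vasquez \cite{SV}; see also \cite{CSS}, and Mart\'inez Torres and
Tomei \cite[Theorem 2]{MT} for all non-compact real semisimple Lie algebras. This is the ``if'' part of the
last assertion of Theorem \ref{thm:main}. Equation (\ref{eq:Brockett}) reduces to a Riccati equation when
$\Lambda$ has two distinct eigenvalues \cite{H}, and to the Toda flow when $X$ is tridiagonal and $N$ is
equally spaced \cite{Bl}. Bloch and Karp \cite{BK} compared the three metrics, and found that they behave
differently with respect to total positivity.

When $g$ is a power, the pairs in Theorem \ref{thm:main} are the rule, and the growth of the index is comparable
to the dimension $n(n-1)/2$ of the phase space.

\begin{theorem}\label{thm:typical}
Let $g(u)=u^r$ for $u>0$, where $r\neq0$. Let $N_n,\Lambda_n$ be regular $n\times n$ matrices. Assume that the
empirical eigenvalue distributions of each sequence converge weakly to a probability measure whose support
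contains an interval. Then there exists $\eta>0$ such that, for all large $n$, the flow has a trajectory
from an equilibrium $D^-$ to an equilibrium $D^+$ with
\[\inv D^+\geq \inv D^-+\eta n^2.\]
\end{theorem}

After rescaling, this covers $N=\diag(1,\dots,n)$ with $\Lambda=N$, and almost surely the same $N$ with
$\Lambda$ the spectrum of a matrix from the Gaussian orthogonal ensemble.

The trajectories are built by letting $\Lambda$ have a multiple eigenvalue zero. A heteroclinic orbit then
transports the kernel by an orthogonal matrix, its holonomy. Section \ref{sec:transverse} gives criteria for
such orbits to be transverse. In Section \ref{sec:holonomy} we compute a second order term of the holonomy,
and prove that it vanishes identically only for the Toda flow. Section \ref{sec:gluing} shows how to glue
a chain of orbits and split the multiple eigenvalue. In Section \ref{sec:index} we accumulate the second order
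term into a rotation by a right angle, and deduce both theorems.

\section{Block diagonal connections and their transversality}\label{sec:transverse}

The aim of this section is to decide transversality for trajectories which move only a few rows and columns.
From now on $N$ is regular, but $\Lambda$ may be any diagonal matrix. We call $\nu_i$ the \emph{height} of the
index $i$, and write $c_{ij}=g(\nu_i-\nu_j)$.

Along (\ref{eq:flow}) we have $\tr(NX)'=\sum(\nu_i-\nu_j)c_{ij}X_{ij}^2$. Hence every trajectory has
diagonal limits $D^\pm$ as $t\to\pm\infty$. A non-constant trajectory will be called a \emph{connection} from
$D^-$ to $D^+$. The variational equation is
\begin{equation}\label{eq:variational}
Y'=[\Omega(Y),X]+[\Omega(X),Y],\qquad Y\in T_X\cO_\Lambda.
\end{equation}
At a diagonal matrix $D$ the tangent space has coordinates $Y_{ij}$, $d_i\neq d_j$, and
$Y_{ij}'=-c_{ij}(d_i-d_j)Y_{ij}$. Thus $D$ is hyperbolic of index $\inv D$, even if $\Lambda$ is not regular.

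A connection is \emph{transverse} if $W^u(D^-)$ and $W^s(D^+)$ meet transversally along it. Equivalently,
the solutions of (\ref{eq:variational}) which decay at $-\infty$ and those which decay at $+\infty$ span all
solutions. A connection which starts at a source or ends at a sink is transverse.

\begin{lemma}\label{lem:transverse}
Let $X_0$ be a transverse connection on a subset $J$ of the indices. The connection
$X=X_0\oplus\diag(d_l)_{l\notin J}$ is transverse if for each $l\notin J$ one of the following holds.
\begin{enumerate}[(a)]
\item The height $\nu_l$ is outside the convex hull of the heights in $J$.
\item The modulus $|d_l|$ exceeds a bound which depends only on $X_0$ and on the coefficients $c$.
\item The set $J$ has two elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation (\ref{eq:variational}) is the direct sum of the variational equation of $X_0$, of hyperbolic scalar
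equations with constant coefficients for the entries with both indices outside $J$, and of one equation for
each column $y=(Y_{pl})_{p\in J}$, $l\notin J$:
\begin{equation}\label{eq:column}
y'=\Omega(X_0)y-(X_0-d_l)Cy,\qquad y\in\im(X_0-d_l),\quad C=\diag(c_{pl})_{p\in J}.
\end{equation}
Only (\ref{eq:column}) needs attention. At either end its number of unstable directions is the number of
inversions $\{p,l\}$, $p\in J$. When the two numbers agree, as they do in (a) and (b), it is enough to show
that no nonzero solution decays at both ends.

Write $X_0=R\Delta R^T$, with $\Delta$ constant and diagonal, $R$ orthogonal and $R'=\Omega(X_0)R$.
For $w=R^Ty$ we get
\begin{equation}\label{eq:frame}
w'=-ES(t)w,\qquad w\in\im E,\quad E=\Delta-d_l,\quad S=R^TCR.
\end{equation}

In case (a) the matrix $S$ is definite. Inverting $E$ on its image, we have
$\langle E^{-1}w,w\rangle'=-2\langle Sw,w\rangle$. A strictly monotone function cannot tend to zero at both ends.

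In case (b) we argue in the same way with
\[\langle C^{-1}y,y\rangle'=2d_l|y|^2+2\langle C^{-1}(\Omega(X_0)-X_0C)y,y\rangle,\]
which is definite for large $|d_l|$.

In case (c) let $J=\{i,j\}$. By (a) we may assume $\nu_i>\nu_l>\nu_j$. The entries of $D^-$ satisfy $d_i<d_j$.
If $d_i\leq d_l\leq d_j$, then all directions of (\ref{eq:column}) are unstable at $D^-$, and we are done.
Otherwise $E$ is definite, and there is one stable and one unstable direction at each end. Since $X_0(t)$ is
never diagonal, $S_{12}=(c_{il}-c_{jl})R_{i1}R_{i2}$ never vanishes. After changing the sign of a coordinate if
necessary, both off-diagonal entries of $-ES(t)$ are positive. Let $w$ be a nonzero solution with $w_1w_2\geq0$
at some time. Up to sign it then enters the open positive quadrant, which is forward invariant. For any other
solution $\tilde w$ and a large constant $M$, both $Mw+\tilde w$ and $Mw-\tilde w$ eventually stay in that
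quadrant. Since not all solutions decay at $+\infty$, neither does $w$. If instead $w_1w_2\leq0$ at some time,
we reverse time and change the sign of one coordinate, and conclude that $w$ does not decay at $-\infty$.
\end{proof}

The lemma shows that some lower bound on $n$ is needed in Theorem \ref{thm:main}.

\begin{example}\label{ex:three}
For $n=3$ the flow (\ref{eq:Brockett}) is Morse--Smale for all regular $N,\Lambda$. Order the entries of both
decreasingly, and consider a connection from $\diag(\lambda_{w(i)})$ to $\diag(\lambda_{v(i)})$. From
$X_{ii}'=2\sum_jc_{ij}X_{ij}^2$ we get $v(1)\leq w(1)$ and $v(3)\geq w(3)$. For $g(u)=u$ the matrix $k^T$ solves
(\ref{eq:lift}) with $N$ and $\Lambda$ interchanged, so the same inequalities hold for $v^{-1}$ and $w^{-1}$.
If one of the four is an equality, then an entry of $k$ is constantly $\pm1$ and Lemma \ref{lem:transverse}(c)
applies. If all are strict, then $w$ is $321$, $231$ or $312$, and in the last two cases $v=123$. So the
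connection starts at the source or ends at the sink.
\end{example}

\section{The holonomy of a rank one connection and its relation with the Toda flow}\label{sec:holonomy}

Here we study how a connection of rank one moves its kernel. The \emph{transport} of a connection $X$ is
\[U=\lim_{t\to\infty}R(t)R(-t)^{-1}\in\SO(n),\qquad R'=\Omega(X)R,\quad R(0)=I.\]
A lift of $X$ to a solution of (\ref{eq:lift}) which starts at $k$ ends at $Uk$. On the stable manifold of a
hyperbolic equilibrium trajectories converge exponentially, and so do their derivatives with respect to the
initial condition and the parameters. Therefore the limits $R(\pm\infty)$ depend smoothly on the trajectory and on
$c$, and their Taylor expansions can be computed term by term from the differential equation.

Let $J=\{i,j\}\cup P$, where $\nu_i>\nu_p>\nu_j$ for $p\in P$. We rescale time so that $c_{ij}=1$. If $x$ is a unit
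vector in $\R^J$ and $x'=\Omega(xx^T)x$, that is,
\begin{equation}\label{eq:rank-one}
x_a'=x_a\sum_{b\in J}c_{ab}x_b^2,\qquad a\in J,
\end{equation}
then $X_0=xx^T$ solves (\ref{eq:flow}). The modulus $|x_i|$ increases and $|x_j|$ decreases. So if $x_j>0>x_i$,
then $x$ runs from $e_j$ to $-e_i$. The connection $X_0$ starts at a source, and hence is transverse.

The simplest such solution, and its unit normal, are
\[x^0=\cos\theta\,e_j-\sin\theta\,e_i,\qquad \tau=\sin\theta\,e_j+\cos\theta\,e_i,\]
where $\theta'=\sin\theta\cos\theta$ and $\theta(0)=\pi/4$. Both solve $z'=\Omega(x^0(x^0)^T)z$, so the transport
takes $e_i$ to $e_j$. For $p\in P$ put
\[a_p=\frac{c_{ip}}{c_{ij}},\quad b_p=\frac{c_{pj}}{c_{ij}},\quad
f_p=\cos^{a_p}\theta\,\sin^{b_p}\theta,\quad F_p=(a_p+b_p)\int_0^\theta f_p\,d\theta.\]
For $\xi\in\R^P$ let $x(t;\xi)$ be the solution of (\ref{eq:rank-one}) whose value at $t=0$ is the normalization of
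$x^0(0)+\sum_p\xi_pf_p(\pi/4)e_p$.

\begin{definition}\label{def:move}
For $\mu>0$, the connection $\mu X_0(\mu t)$ defined by $x(t;\xi)$ is the \emph{move} with origin $i$, destination $j$,
passengers $P$, weight $\mu$ and parameter $\xi$. Its \emph{holonomy} $h(\xi)$ is the rotation of
$\R^{\{i\}\cup P}$ obtained by restricting the transport to $e_j^\perp\to e_i^\perp$ and renaming $e_j$ as $e_i$.
A move without passengers is an \emph{exchange}. For exchanges we also allow $\mu<0$, in which case the
origin is $j$ and the destination is $i$.
\end{definition}

In every move a zero diagonal entry travels from the origin to the destination, while the weight travels in the
opposite direction. The holonomy does not depend on the weight, and $h(0)=I$. The transport of an exchange
takes the coordinate vector of the origin to that of the destination, so its holonomy is trivial.

\begin{lemma}\label{lem:holonomy}
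For $q\in P$ we have
\begin{equation}\label{eq:first-order}
h(\xi)e_q=e_q-\xi_qF_q(\pi/2)\,e_i+O(|\xi|^2).
\end{equation}
If $P=\{p,q\}$ and $\nu_p>\nu_q$, then $\langle h(\xi)e_q,e_p\rangle=\beta\,\xi_p\xi_q+O(|\xi|^3)$, where
\begin{equation}\label{eq:backflow}
\beta=\beta(\nu_i,\nu_p,\nu_q,\nu_j)=\int_{-\infty}^{\infty}\Big(\frac{c_{pq}}{c_{ij}}f_pf_q-f_p'f_q-F_p'F_q\Big)dt.
\end{equation}
\end{lemma}

\begin{proof}
The time derivatives of $f_p$ and $F_p$ are
\[f_p'=(b_p\cos^2\theta-a_p\sin^2\theta)f_p,\qquad F_p'=(a_p+b_p)f_p\sin\theta\cos\theta.\]
The first formula is the linearization of (\ref{eq:rank-one}) along $x^0$, so
$x=x^0+\sum\xi_pf_pe_p+O(|\xi|^2)$. Let $\Omega=\Omega(xx^T)$. The component of $\Omega e_p$ in the plane of
$e_i,e_j$ is
\begin{equation}\label{eq:plane}
x_p(a_px_ie_i-b_px_je_j)=-\xi_p(f_p'x^0+F_p'\tau)+O(|\xi|^2).
\end{equation}
Let $z'=\Omega z$ and $z(-\infty)=e_q$. Since $x^0$ and $\tau$ solve the unperturbed equation, variation of
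constants and (\ref{eq:plane}) give
\[z=e_q-\xi_q(f_qx^0+F_q\tau)+O(|\xi|^2).\]
As $t\to\infty$ we have $f_q\to0$ and $\tau\to e_j$, which proves (\ref{eq:first-order}). Moreover
\[z_p'=-\langle z,\Omega e_p\rangle=\xi_p\xi_q\big(c_{pq}f_pf_q-f_p'f_q-F_p'F_q\big)+O(|\xi|^3),\]
and integration yields (\ref{eq:backflow}).
\end{proof}

We call $\beta$ the \emph{backflow}. While a zero entry descends past two passengers, it measures how much
the direction of the lower one is turned towards that of the upper one.

\begin{proposition}\label{pro:rigidity}
If $\beta(s_1,s_2,s_3,s_4)=0$ for all $s_1>s_2>s_3>s_4$, then $g$ is constant on $(0,\infty)$.
\end{proposition}

\begin{proof}
Take heights with consecutive gaps $u,\varepsilon,v$ and let $\varepsilon\to0$. The exponents of both passengers
tend to $a=g(u)/g(u+v)$ and $b=g(v)/g(u+v)$. Since $dt=d\theta/(\sin\theta\cos\theta)$, dominated convergence and
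Euler's beta integral give $\int f_p'f_q\,dt\to0$ and
\begin{equation}\label{eq:limits}
\int f_pf_q\,dt\to\frac{\Gamma(a)\Gamma(b)}{2\Gamma(a+b)},\qquad
\int F_p'F_q\,dt\to\frac12\left(\frac{\Gamma(\frac{a+1}2)\Gamma(\frac{b+1}2)}{\Gamma(\frac{a+b}2)}\right)^2.
\end{equation}
By the duplication formula, the second limit divided by the first is
\[2\sqrt\pi\,\rho(a)\rho(b)\rho(a+b),\qquad \rho(a)=\Gamma(\tfrac{a+1}2)/\Gamma(\tfrac a2).\]
Because $\beta=0$, this is also the limit of $g(\varepsilon)/g(u+\varepsilon+v)$. Thus $g$ has a finite positive
limit at $0^+$. Multiplying $g$ by a constant does not change $\beta$, so we may take that limit to be $1$. Then
\begin{equation}\label{eq:addition}
K(g(u),g(v),g(u+v))=1,\qquad
K(x,y,w)=2\sqrt\pi\,w\,\rho\Big(\frac xw\Big)\rho\Big(\frac yw\Big)\rho\Big(\frac{x+y}w\Big).
\end{equation}
The integral formula for the digamma function gives
\[\frac{d\log\rho}{d\log a}=a\int_0^1\frac{s^{a-1}}{1+s}\,ds>\frac12,\qquad\text{whence}\qquad
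\frac{\partial\log K}{\partial\log w}<-\frac12.\]
Therefore $K(x,y,w)=1$ has a unique solution $w=H(x,y)$, and $H$ is real analytic on $(0,\infty)^2$.
By (\ref{eq:addition}) we have the addition law $g(u+v)=H(g(u),g(v))$. It implies
\begin{equation}\label{eq:associative}
H(H(x,y),z)=H(x,H(y,z))
\end{equation}
for all $x,y,z$ in $g((0,\infty))$. If $g$ is not constant this set contains an interval, and by analyticity
(\ref{eq:associative}) holds on $(0,\infty)^3$.

We show that this is impossible. Put $w_0=\frac\pi2\sqrt{xy(x+y)}$. As $x,y\to\infty$ we have $(x+y)/w_0\to0$.
Since $\rho(a)\sim\sqrt\pi\,a/2$ as $a\to0$, it follows that $K(x,y,w_0)\to1$. The bound on
$\partial\log K/\partial\log w$ then gives $H(x,y)/w_0\to1$. For $(x,y,z)=(s,s,s^2)$ and $s\to\infty$, the left
hand side of (\ref{eq:associative}) is thus of order $s^{11/4}$, and the right hand side is of order $s^3$.
\end{proof}

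\begin{example}
For the Toda flow $f_p=\sin\theta\cos\theta$ and $F_p=\sin^2\theta$, so $\beta=\frac12-0-\frac12=0$. For the other
two classical metrics take the heights $(1,\varepsilon,-\varepsilon,-1)$ and let $\varepsilon\to0$.
By (\ref{eq:limits}), $\beta\to-\Gamma(\frac34)^4/(2\pi)$ for $g(u)=u$, and $\beta\to+\infty$ for $g(u)=1/u$.
\end{example}

\section{Gluing connections and splitting a multiple eigenvalue}\label{sec:gluing}

We now turn a chain of connections for a non-regular $\Lambda$ into a single connection for all nearby data.
The argument combines Morse-theoretic gluing with the familiar use of Brouwer's theorem in shadowing
(cf.\ \cite{ZG}).

Let $Z\subset\OO(n)$ be the centralizer of $\Lambda$. The map $\OO(n)\to\cO_\Lambda$, $k\mapsto k\Lambda k^T$, is a
principal $Z$-bundle, and the flow $\Phi_t$ of (\ref{eq:lift}) commutes with the right action of $Z$. The fiber
$\mathcal C$ over an equilibrium $D$ is a compact manifold of equilibria. It is normally hyperbolic because $D$ is
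hyperbolic. The manifolds $W^u(\mathcal C)$ and $W^s(\mathcal C)$ are the preimages of $W^u(D)$ and $W^s(D)$.
The limit maps
\[\alpha:W^u(\mathcal C)\to\mathcal C,\qquad\omega:W^s(\mathcal C)\to\mathcal C\]
are smooth and $Z$-equivariant. Their fibers are the strong unstable and strong stable manifolds of the points
of $\mathcal C$. We shall use two classical facts.
\begin{itemize}
\item Near a compact normally hyperbolic invariant manifold, a smooth flow is topologically conjugate to its
linearization on the sum of the stable and unstable normal bundles \cite{PS}.
\item If an equilibrium is common to a smooth family of vector fields, then its local strong stable and strong
unstable manifolds, defined by a fixed spectral gap, persist and vary continuously with the parameters
\cite[Section 5]{HPS}.
\end{itemize}

\begin{proposition}\label{pro:gluing}
Let $D_0,\dots,D_L$ be equilibria in $\cO_\Lambda$, with fibers $\mathcal C_0,\dots,\mathcal C_L$, and let
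$k_-\in\mathcal C_0$ be a permutation matrix. For $1\leq l\leq L$ let $X_l(t;\xi_l)$ be a smooth family of connections
from $D_{l-1}$ to $D_l$, with transport $U_l(\xi_l)$. Assume that at some value of $\xi=(\xi_1,\dots,\xi_L)$:
\begin{enumerate}[(i)]
\item all the connections are transverse;
\item the map $\xi\mapsto U_L(\xi_L)\cdots U_1(\xi_1)k_-\in\mathcal C_L$ is a submersion;
\item its value is a signed permutation matrix $k_+$.
\end{enumerate}
Then for all diagonal $(\tilde N,\tilde\Lambda)$ close to $(N,\Lambda)$ the corresponding flow has a trajectory
from $k_-\tilde\Lambda k_-^T$ to $k_+\tilde\Lambda k_+^T$.
\end{proposition}

\begin{proof}
Lift the given connections to a chain of trajectories from $k_-$ to $k_+$, and let $k_l$ be the point of the $l$-th
one at time zero. Consider tuples of points
\[k_l^u\in W^u(\mathcal C_{l-1}),\qquad k_l^s\in W^s(\mathcal C_l),\qquad 1\leq l\leq L,\]
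with $k_l^u$ and $k_l^s$ close to $k_l$. Taking differences in charts of $\OO(n)$ and of the fibers, respectively, we define
\[\mathcal F=(k_l^u-k_l^s)_{l\leq L},\qquad
\mathcal E=\Big(\alpha(k_1^u)-k_-,\ \big(\alpha(k_{l+1}^u)-\omega(k_l^s)\big)_{l<L},\ \omega(k_L^s)-k_+\Big).\]

We claim that $(\mathcal F,\mathcal E)$ is a submersion at the base point $k_l^u=k_l^s=k_l$. By (i), $\mathcal F$ is a
submersion, so it suffices to consider $\mathcal E$ on $\mathcal F^{-1}(0)$. This set contains the tuples
$k_l^u=k_l^s=k_l(\xi_l)z_l$, where $k_l(\xi_l)$ is a smooth lift of $X_l(0;\xi_l)$ through $k_l$, and $z_l\in Z$ is close
to $I$. By equivariance, the derivative of the first $L$ components of $\mathcal E$ with respect to $(z_1,\dots,z_L)$
is block triangular and invertible. The locus where these components vanish is therefore parametrized by $\xi$.
On it the last component is the map in (ii). This proves the claim.

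A local section of $(\mathcal F,\mathcal E)$ provides a closed ball $\mathbb B$ centered at the origin, and continuous maps
$k_l^u(b),k_l^s(b)$ on $\mathbb B$, along which $\mathcal F=b$ and $\mathcal E=0$.

Fix $1\leq l<L$. For a large $t_0$, the conjugacy near $\mathcal C_l$ identifies $\Phi_{t_0}k_l^s(b)$ with a small
stable vector $v^s(b)$, and $\Phi_{-t_0}k_{l+1}^u(b)$ with a small unstable vector $v^u(b)$. They have the same base
point because $\mathcal E=0$. In time $T-2t_0$ the linear flow takes $v^s+d\Phi_{2t_0-T}v^u$ to
$d\Phi_{T-2t_0}v^s+v^u$, and it stays close to the zero section in between. Undoing the conjugacy and applying
$\Phi_{-t_0}$ to the first point, we obtain continuous maps $y_l^T:\mathbb B\to\OO(n)$ such that
\[y_l^T\to k_l^s,\qquad \Phi_T\,y_l^T\to k_{l+1}^u\qquad\text{uniformly as }T\to\infty.\]

Let $\tilde\Phi_t$ be the lifted flow for $(\tilde N,\tilde\Lambda)$. Its vector field is polynomial in the
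coefficients $\tilde c$ and in $\tilde\Lambda$, and $\tilde c$ is continuous in $\tilde N$. Being signed permutation
matrices, $k_\pm$ remain equilibria. The compact sets $k_1^u(\mathbb B)$ and $k_L^s(\mathbb B)$ lie in their strong unstable
and strong stable manifolds for $\Phi_t$. Hence there are continuous maps $\tilde k^u$ and $\tilde k^s$ on $\mathbb B$, with
values in the corresponding manifolds for $\tilde\Phi_t$, which tend uniformly to $k_1^u$ and $k_L^s$ as
$(\tilde N,\tilde\Lambda)\to(N,\Lambda)$. Set
\[\mathcal G=\big(\tilde k^u-y_1^T,\ \tilde\Phi_Ty_1^T-y_2^T,\ \dots,\ \tilde\Phi_Ty_{L-1}^T-\tilde k^s\big).\]
Choose first $T$ large, and then $(\tilde N,\tilde\Lambda)$ in a small neighborhood of $(N,\Lambda)$. Then $\mathcal G$ is
so close to the identity that $b\mapsto b-\mathcal G(b)$ maps $\mathbb B$ to itself. A fixed point is a zero of $\mathcal G$.
There the pieces fit into one trajectory of $\tilde\Phi_t$ from $k_-$ to $k_+$.
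\end{proof}

\section{Connections which raise the index}\label{sec:index}

In this section $g$ is not constant. For a diagonal matrix $D$ let
\[\kappa(D)=\#\{i\,|\,\nu_i>0,\ d_i>0\}.\]
This is one of the counting functions which define the Bruhat order, and no connection of the Toda flow lowers it.
We first produce a connection which does.

\begin{proposition}\label{pro:Bruhat}
There are an integer $n_1$, signed permutation matrices $k_\pm$, and a non-empty open set of pairs $(N,\Lambda)$ of
invertible regular $n_1\times n_1$ matrices, such that for each pair there is a connection from $D^-=k_-\Lambda k_-^T$
to $D^+=k_+\Lambda k_+^T$, and
\[\kappa(D^+)=\kappa(D^-)-1.\]
\end{proposition}

\begin{proof}
By Proposition \ref{pro:rigidity} there are heights with $\beta(s_1,s_2,s_3,s_4)\neq0$. After a translation,
$s_1>s_2>0>s_3>s_4$. We identify an index with its height and call it a \emph{site}. We shall move $m$ zero entries,
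called \emph{holes} and labeled $1,\dots,m$. The labels identify the kernel of each equilibrium on the way with $\R^m$,
so all holonomies become elements of $\SO(m)$. The integer $m$ and a small $\varepsilon>0$ are fixed in Step 2.

\smallskip\noindent\emph{Step 1: the sequence of moves.}
Hole $2$ starts at a site below $s_4$, and the other holes start at distinct sites above $s_1$. The destination of
every move will be a site not used before. We use two operations.
\begin{itemize}
\item The \emph{turn} $(p,q)$, for holes $p,q$ at sites of equal sign. Choose an interval $[s,s+2]$ of that sign which
misses $[s_4,s_1]$ and all the sites used so far. Two exchanges bring $p$ and $q$ to $s+2$ and $s+1$. Then $p$ moves to
$s$ with passenger $q$.
\item The \emph{crossing} of a hole $p\geq3$. Three exchanges bring $p$, $1$ and $2$ to $s_1-p\varepsilon$,
$s_2+p\varepsilon$ and $s_3-p\varepsilon$. Then $p$ moves to $s_4+p\varepsilon$ with passengers $1$ and $2$.
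\end{itemize}
We begin with the turns $(p,q)$ for all $3\leq p<q\leq m$. Then, for $p=3,\dots,m$, we perform the turn $(p,1)$, the
crossing of $p$, and the turn $(p,2)$. Hole $1$ is always at a positive site and hole $2$ at a negative one. Origin and
destination have equal signs in every move, except for the last move of each crossing.

Let $L$ be the number of moves and $n_1=m+L$. The matrix $N$ lists the initial sites and the destinations.

\smallskip\noindent\emph{Step 2: the parameters.}
The holonomy $h_{pq}(\zeta)$ of a turn does not depend on $s$. By (\ref{eq:first-order}) it is a rotation of the plane of
$e_p,e_q$, whose angle vanishes at $\zeta=0$ and has nonzero derivative there. Let $h_p(\xi_1,\xi_2)$ be the holonomy of
the crossing of $p$. For fixed $\xi_1$ consider
\[\Psi_p(\zeta_1,\xi_2,\zeta_2)=h_{p2}(\zeta_2)\,h_p(\xi_1,\xi_2)\,h_{p1}(\zeta_1).\]
It takes values in the group $G_p\cong\SO(3)$ of rotations of the span of $e_1,e_2,e_p$.

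Suppose for a moment that the crossing uses exactly the heights $s_1,\dots,s_4$. By Lemma \ref{lem:holonomy},
\[\frac{\partial}{\partial\xi_2}\Big|_{\xi_2=0}\langle h_p(\xi_1,\xi_2)e_2,e_1\rangle=\beta\xi_1+O(\xi_1^2).\]
Fix $\xi_1\neq0$ so small that this is nonzero, and that $h_p(\xi_1,0)$, a small rotation fixing $e_2$, is the inverse of
$h_{p1}(\zeta_1^0)$ for a small $\zeta_1^0$. Then $\Psi_p(\zeta_1^0,0,0)=I$. At this point the derivatives of $\Psi_p$ with
respect to $\zeta_1$ and $\zeta_2$ are nonzero multiples of $e_p\wedge e_1$ and $e_p\wedge e_2$. The derivative with respect
to $\xi_2$ has nonzero $(1,2)$ entry. So $\Psi_p$ is a local diffeomorphism there.

Let $Q_\delta$ be the rotation by $\delta$ of the plane of $e_1,e_2$. By the inverse function theorem with parameters and
the continuity of $g$, there are $\delta_0,\varepsilon_0>0$ with the following property. If $|\delta|<\delta_0$ and the heights
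of the crossing are within $\varepsilon_0$ of $s_1,\dots,s_4$, then $\Psi_p$ takes the value $Q_\delta$ at a point where it is a
local diffeomorphism to $G_p$. These two constants do not depend on $p$ or $m$.

Now choose $m\geq3$ such that $\delta=\pi/(2(m-2))<\delta_0$. Choose $\varepsilon$ such that $m\varepsilon$ is smaller than
$\varepsilon_0$, $(s_1-s_2)/2$ and $(s_3-s_4)/2$. Give the initial turns the parameter $0$, and choose the remaining parameters
as above, so that $\Psi_p=Q_\delta$ for all $p$. The total holonomy is
\begin{equation}\label{eq:total}
\Psi_m\cdots\Psi_3\prod_{3\leq p<q\leq m}h_{pq}=Q_{\pi/2}.
\end{equation}
As a function of the parameters it is a submersion to $\SO(m)$ at this point. Indeed, all partial products are rotations
of the plane of $e_1,e_2$, and so belong to every $G_p$. Hence the image of the derivative, translated to the identity,
contains the Lie algebra of each $G_p$, and also $e_p\wedge e_q$ for $3\leq p<q$. These span $\mathfrak{so}(m)$.

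\smallskip\noindent\emph{Step 3: the weights.}
Let $\mu_l$ be the weight of the $l$-th move. It must be positive if the hole descends and negative otherwise, but its modulus
is still free. Put $\Lambda=\diag(0,\dots,0,\mu_1,\dots,\mu_L)$. Let $D_0$ have zeros at the initial sites, and $\mu_l$ at the
destination of the $l$-th move. Extended by constant diagonal entries, the moves form a chain of connections
$D_0\to\dots\to D_L$ in $\cO_\Lambda$.

The exchanges are transverse by Lemma \ref{lem:transverse}(c). Consider a move with passengers, and a site between its
origin and destination which takes no part in it. Either this site has not been used yet, or the move is part of the crossing
of $p$ and the site is $s_2+q\varepsilon$ or $s_3-q\varepsilon$, with $q<p$. In the first case it carries the weight of a later
move. In the second case it was vacated by an exchange, and carries the weight of that exchange.

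Accordingly, we choose the weights of the moves with passengers in chronological order, each much larger than the previous
ones. We then give the exchanges weights of still larger, distinct moduli. Transversality is unaffected by the scaling
$X(t)\mapsto\mu X(\mu t)$, so we may apply Lemma \ref{lem:transverse} to a move after dividing all entries by its weight. Case (b)
covers the sites just discussed, and case (a) all others. Thus every connection in the chain is transverse.

\smallskip\noindent\emph{Step 4: splitting the zero eigenvalue.}
The weights are distinct and nonzero, so $Z=\OO(m)\times\{\pm1\}^L$. Let $k_-$ be the permutation matrix over $D_0$ whose
$p$-th column, for $p\leq m$, is the coordinate vector of the initial site of hole $p$. By Steps 2 and 3 the hypotheses of
Proposition \ref{pro:gluing} hold. By (\ref{eq:total}), the first two columns of $k_+$ are, up to sign, the coordinate vectors
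of the final sites of holes $2$ and $1$, in this order. For $3\leq p\leq m$ its $p$-th column is that of the final site of hole $p$.

Among the nearby pairs, take those in which the zeros of $\Lambda$ are replaced by distinct numbers
$\lambda_1,\dots,\lambda_m$, with $\lambda_2$ negative and the others positive. They form a non-empty open set. Along the
resulting connection these $m-1$ positive eigenvalues go from positive to negative sites. The $m-2$ positive eigenvalues which
come from the last moves of the crossings go from negative to positive sites. Every other positive eigenvalue stays on its side.
Hence $\kappa$ drops by one.
\end{proof}

The two theorems now follow by taking direct sums.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take a pair and a connection as in Proposition \ref{pro:Bruhat}. Append $M$ indices with distinct heights and distinct constant
diagonal entries, all closer to $0$ than every entry of $N$ and $\Lambda$. The resulting pairs form an open set, and the direct
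sum is a connection. A new index forms an inversion with an old index $i$ exactly when $\nu_id_i<0$. The number of such $i$ is
\[\#\{i\,|\,\nu_i>0\}+\#\{i\,|\,d_i>0\}-2\kappa(D),\]
and it grows by $2$ along the connection. The inversions among new indices do not change. So the index grows by at least
$2M-\binom{n_1}2$, which is positive for all large $M$. This proves (i).

A transverse connection lowers the index, so the flow is not Morse--Smale. Property (i) is invariant under topological
equivalence. It fails for Kupka--Smale vector fields, which are dense \cite[Chapter 3]{PM}. This gives (ii). The closure of
$W^u(D^-)$ contains the point $D^+$ of the cell $W^u(D^+)$, whose dimension is larger. This gives (iii). Finally, for constant
$g$ the flow is Morse--Smale by \cite{SV} or \cite[Theorem 2]{MT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:typical}]
The previous proof provides disjoint bounded open intervals $I_1,\dots,I_{n_0}$, disjoint bounded open intervals
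$J_1,\dots,J_{n_0}$, and permutations $w_\pm$ with the following property. Whenever $\nu_a\in I_a$ and $\lambda_a\in J_a$ for all
$a$, there is a connection from $\diag(\lambda_{w_-(a)})$ to $\diag(\lambda_{w_+(a)})$ which raises the index by a fixed integer
$\ell\geq1$.

Since $g$ is a power, increasing affine changes of $N$ and of $\Lambda$ only rescale time. The support of each limit measure
contains three disjoint compact intervals, one of which has mass at most $1/3$. So we may assume that all the $I_a$ lie in such an
interval $I$ for the first measure, and all the $J_a$ in such an interval $J$ for the second. By weak convergence there is
$\eta_0>0$ such that, for large $n$, each $I_a$ contains at least $M=\lceil\eta_0n\rceil$ entries of $N_n$, while $I$ contains at
most $n/2$. The same holds for $J_a$, $J$ and $\Lambda_n$.

Select $M$ entries in each $I_a$ and each $J_a$. For $1\leq b\leq M$, the $b$-th smallest selected entries of all these intervals
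give one copy of the connection. We take the direct sum of the $M$ copies and of a constant diagonal matrix on the remaining
indices. At least $n/2$ eigenvalues lie outside $J$, so we can arrange that each remaining index has its height outside $I$ or its
eigenvalue outside $J$. The number of inversions involving remaining indices is then the same at both ends.

Two selected indices with heights in the same $I_a$ form no inversion at either end. For heights in two different intervals,
all $M^2$ pairs behave as the corresponding pair does in a single copy. Hence the index grows by $\ell M^2\geq\eta_0^2n^2$.
\end{proof}

\begin{remark}(Other models of the flag manifold)
For regular $N$ and $\Lambda$, both $\cO_\Lambda$ and $\cO_N$ are finitely covered by $\OO(n)$, compatibly with the flows. So both
theorems hold for the gradient flows of height functions on $\cO_N$. In particular they hold for the Euclidean metric. They also
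hold for (\ref{eq:flow}) on complex Hermitian matrices, where the real symmetric matrices form an invariant subset and the index
of $D$ is $2\inv D$.
\end{remark}

\begin{remark}(What is not determined)
We have not found the least $n$ for which (\ref{eq:Brockett}) can fail to be Morse--Smale. By Example \ref{ex:three} it is at
least $4$. Theorem \ref{thm:typical} says nothing about very sparse spectra, such as geometric progressions. We do not know whether
for every $n$ there is some regular pair for which (\ref{eq:Brockett}) is Morse--Smale.
\end{remark}

\end{document}
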